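\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Nahm's problem for matrices of prime modulus]
{Nahm's problem for the Andrews--Gordon and quintuple product matrices of prime modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Nahm's problem for three infinite families of matrices of unbounded rank. When $2r+3$ is prime, we prove that the $r+1$ Andrews--Gordon series are the only modular Nahm sums with their quadratic form. When $3r+1$ or $3r+2$ is prime, we prove the same for a quadratic form whose sums are quintuple products. As a consequence, the modular Nahm sums of a fixed matrix need not be the components of a vector-valued modular function for $\SL_2(\Z)$, contrary to an expectation recorded by Zagier. The proofs use Bailey pairs, the Serre--Stark theorem, and the independence of cyclotomic units.
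\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-intro}

The Rogers--Ramanujan identities \cite{Rogers} state that
\begin{align}\label{RR}
\sum_{n\geq 0}\frac{q^{n^2}}{(q;q)_n}=\frac{1}{(q,q^4;q^5)_\infty},\qquad
\sum_{n\geq 0}\frac{q^{n^2+n}}{(q;q)_n}=\frac{1}{(q^2,q^3;q^5)_\infty}.
\end{align}
We write $q^x=e^{2\pi i x\tau}$ with $\operatorname{Im}\tau>0$, and
\begin{align*}
(a;q)_n=\prod_{l=0}^{n-1}(1-aq^l),\qquad (a_1,\dots,a_s;q)_n=(a_1;q)_n\cdots(a_s;q)_n,
\end{align*}
with $1/(q;q)_n=0$ for $n<0$. Gordon \cite{Gordon} and Andrews \cite{Andrews1974} extended \eqref{RR} to all odd moduli $p=2r+3$. For $1\leq j\leq r+1$,
\begin{align}\label{AG}
\sum_{n_1,\dots,n_r\geq 0}\frac{q^{K_1^2+\cdots+K_r^2+K_j+\cdots+K_r}}{(q;q)_{n_1}\cdots(q;q)_{n_r}}
=\frac{(q^j,q^{p-j},q^p;q^p)_\infty}{(q;q)_\infty},
\end{align}
where $K_i=n_i+\cdots+n_r$. These $r+1$ series have the same quadratic form, and each is a modular function up to a power of $q$. One may ask whether any other linear term has this property.

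This question is a case of Nahm's problem \cite{Nahm,Zagier}. Given a positive definite symmetric matrix $A\in\Q^{r\times r}$, a vector $B\in\Q^r$ and a number $C\in\Q$, the associated Nahm sum is
\begin{align}\label{Nahm-sum}
f_{A,B,C}(\tau)=\sum_{n\in\Z_{\geq 0}^r}\frac{q^{\frac12 n^{\mathsf T}An+n^{\mathsf T}B+C}}{(q;q)_{n_1}\cdots(q;q)_{n_r}}.
\end{align}
We call such a series \emph{modular} if it is invariant under a subgroup of finite index in $\SL_2(\Z)$ and meromorphic at the cusps. No weight other than zero can occur \cite[Lemma 3.1]{VZ}. The problem is to find all triples for which \eqref{Nahm-sum} is modular.

Zagier \cite{Zagier} solved the problem in rank one and found many candidates in ranks two and three by a computer search. Their modularity is now known; see \cite{VZ,Wang-rank2,CRW,Wang-rank3} and the references there. In higher rank, Sun and Wang \cite{SW} predicted companion vectors $B$ for the inverse Cartan matrix of type $D_r$, and Wang and Wang \cite{WW} constructed about half of them.

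Much less is known about whether such lists are complete. Calegari, Garoufalidis and Zagier \cite{CGZ} proved that modularity forces a certain element of the Bloch group to be torsion, and Hakimoglu-Brown \cite{HB} bounded the degree of the underlying number field in rank two. Both results restrict $A$. To restrict $B$, one expands \eqref{Nahm-sum} at $q=1$ and solves the resulting polynomial equations. Vlasenko and Zwegers \cite{VZ} treated a family of rank two matrices in this way, and Keegan and Nahm \cite{KN} searched for the vectors $B$ attached to some coset models. The calculation has to be repeated in each rank. To our knowledge, a complete list has not been obtained for any sequence of indecomposable matrices of unbounded rank that admit modular Nahm sums.

We obtain such lists for three sequences. Let $r\geq1$, and let $(k,p)$ be one of the pairs
\begin{align}\label{pairs}
(2,2r+3),\qquad (3,3r+2),\qquad (3,3r+1).
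\end{align}
Put $\delta=1$ for the last pair and $\delta=0$ for the other two, and let
\begin{align*}
K_i=n_i+\cdots+n_{r-1}+\frac{n_r}{k-1}\qquad(1\leq i\leq r).
\end{align*}
We define the symmetric matrix $A_{k,p}$ and, for $1\leq j\leq r+1$, the vector $B_j$ and the number $C_j$ by
\begin{align}
\tfrac12n^{\mathsf T}A_{k,p}\,n&=K_1^2+\cdots+K_r^2+\delta K_r^2,\label{A-defn}\\
n^{\mathsf T}B_j&=K_j+\cdots+K_r-\delta K_r,\qquad C_j=\frac{(p-kj)^2}{4kp}-\frac1{24}.\label{B-defn}
\end{align}
For $k=2$ these are the data of \eqref{AG}, and $A_{2,p}=(2\min(i,l))_{1\leq i,l\leq r}$.

\begin{theorem}\label{thm-1}
Let $p=2r+3$ be prime, $B\in\Q^r$ and $C\in\Q$. Then $f_{A_{2,p},B,C}$ is modular if and only if $(B,C)=(B_j,C_j)$ for some $1\leq j\leq r+1$.
\end{theorem}

The matrices $A_{3,p}$ appear in character formulas for the Virasoro minimal models $M(3,p)$ \cite{FJM,JM}. Their sums are expressed by the quintuple product
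\begin{align}\label{quintuple}
\mathcal Q(x;q)&=(-x,-q/x,q;q)_\infty(qx^2,q/x^2;q^2)_\infty\nonumber\\
&=\sum_{l\in\Z}(-1)^lq^{l(3l-1)/2}(x^{3l}+x^{1-3l}).
\end{align}

\begin{theorem}\label{thm-2}
Let $p\in\{3r+1,3r+2\}$ be prime, $B\in\Q^r$ and $C\in\Q$. Then $f_{A_{3,p},B,C}$ is modular if and only if $(B,C)=(B_j,C_j)$ for some $1\leq j\leq r+1$. In that case
\begin{align}\label{thm2-id}
f_{A_{3,p},B_j,C_j}(\tau)=q^{C_j}\,\frac{\mathcal Q(q^{(p-2j)/4};q^{p/2})}{(q;q)_\infty}.
\end{align}
\end{theorem}

The identities \eqref{thm2-id} are known in equivalent forms (see \cite{Andrews1984,FJM,JM}). The new assertion in both theorems is that no other rational vector is possible. Some condition on $p$ is needed, since $A_{3,4}=(1)$ has three modular Nahm sums and not two \cite{Zagier}. We do not settle the case of composite $p$.

Zagier \cite[Chap.~II, \S3]{Zagier} recorded a further expectation from conformal field theory: the modular Nahm sums of one matrix should span a space invariant under $\SL_2(\Z)$, or at least under $\Gamma(2)$. For a matrix with a nonintegral entry, such as $A_{3,5}=(1/2)$, it is reasonable to include the translates of the sums as well. Theorem \ref{thm-2} shows that the expectation fails even in this weaker form.

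\begin{corollary}\label{cor-span}
Let $p\geq 11$ be prime. Let $\mathcal V$ be the span of all functions $f_{A_{3,p},B,C}(\tau+l)$ with $l\in\Z$ and $f_{A_{3,p},B,C}$ modular. If $p\nmid L$, then no nonzero subspace of $\mathcal V$ is invariant under the principal congruence subgroup $\Gamma(L)$.
\end{corollary}

The smallest instance is
\begin{align*}
A_{3,11}=\begin{pmatrix}2&2&1\\2&4&2\\1&2&3/2\end{pmatrix}.
\end{align*}
Its modular Nahm sums are exactly those with $B=(1,2,\frac32)$, $(0,1,1)$, $(0,0,\frac12)$, $(0,0,0)$ and $C=\frac{39}{88},\frac{13}{88},-\frac1{88},-\frac3{88}$, respectively.

In Wang's proof \cite{Wang-TT} of the conjectures of Takigiku and Tsuchioka, a multisum is rewritten as a chain over integers and half-integers, and the Bailey lattice matches it with a theta series divided by an Euler product. The same method evaluates the sums for $B_1,\dots,B_{r+1}$. These vectors form an affine basis of $\Q^r$, so their evaluations determine the leading term at $q=1$ for every $B$, in terms of cyclotomic units. They also show that the sums grow more slowly than $1/(q;q)_\infty$. Hence, by the Serre--Stark theorem, \emph{every} modular sum with the same matrix must have a theta series as its numerator. The leading term then involves a single cyclotomic unit, and this unit identifies $B$. The use of weight $1/2$ forms to constrain characters of slow growth goes back to Kiritsis \cite{Kiritsis}; see also Eholzer and Skoruppa \cite{ES}.

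Section \ref{sec-pre} collects what we need on Bailey pairs, modular forms and radial limits. In Section \ref{sec-id} we evaluate the sums attached to $B_j$ and derive the leading term for arbitrary $B$. Section \ref{sec-proof} contains the proofs of Theorems \ref{thm-1} and \ref{thm-2} and Corollary \ref{cor-span}.

\section{Preliminaries}\label{sec-pre}

\subsection{Bailey pairs of both parities}
Following \cite[Sec.~4]{Wang-TT}, we treat even and odd indices together. We say that $(\mathcal A_m)_{m\in\Z}$ and $(\mathcal B_M)_{M\geq0}$ form a \emph{pair} if
\begin{align}\label{pair-defn}
\mathcal B_M=\sum_{m\equiv M\ (\mathrm{mod}\ 2)}\frac{\mathcal A_m}{(q;q)_{(M-m)/2}(q;q)_{(M+m)/2}}\qquad(M\geq0).
\end{align}
When the terms $\pm m$ are combined, the even and odd parts of \eqref{pair-defn} become Bailey pairs relative to $1$ and $q$. The next lemma is the form of the Bailey lattice \cite{AAB} used in \cite{Wang-TT}. We include a short proof in the bilateral style of Paule \cite{Paule}.

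\begin{lemma}\label{lem-lattice}
Suppose that $(\mathcal A_m,\mathcal B_M)$ is a pair with
\begin{align}\label{reflection}
\mathcal A_{-m-2}=-q^{m+1}\mathcal A_m\qquad(m\in\Z),
\end{align}
and that $\mathcal A_m$ is bounded for each fixed $q$. For $1\leq j\leq r+1$,
\begin{align}\label{eq-lattice}
\sum_{K_1\geq\cdots\geq K_r\geq0}\frac{q^{K_1^2+\cdots+K_r^2+K_j+\cdots+K_r}\,\mathcal B_{2K_r}}{\prod_{i=1}^{r-1}(q;q)_{K_i-K_{i+1}}}
=\frac1{(q;q)_\infty}\sum_{m\in\Z}\mathcal A_mq^{\frac{rm^2}4+\frac{(r+1-j)m}2},
\end{align}
where the $K_i$ lie all in $\Z$ or all in $\Z+\frac12$.
\end{lemma}

\begin{proof}
A limiting case of the $q$-Chu--Vandermonde sum is
\begin{align*}
\sum_{l=0}^n\frac{q^{l^2+la}}{(q;q)_{n-l}(q;q)_l(q;q)_{l+a}}=\frac1{(q;q)_n(q;q)_{n+a}}\qquad(a\in\Z_{\geq0}).
\end{align*}
Taking $a=|m|$, we see that any pair gives a new pair
\begin{align}\label{step-1}
\Big(q^{m^2/4}\mathcal A_m,\ \sum_{M'\equiv M\ (\mathrm{mod}\ 2)}\frac{q^{M'^2/4}\mathcal B_{M'}}{(q;q)_{(M-M')/2}}\Big).
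\end{align}
If \eqref{reflection} holds, then
\begin{align}\label{step-2}
\big(q^{m/2}\mathcal A_m,\ q^{M/2}\mathcal B_M\big)
\end{align}
is also a pair. Indeed, the two sides of \eqref{pair-defn} for \eqref{step-2} differ by
\begin{align*}
\sum_{m\equiv M\ (\mathrm{mod}\ 2)}\frac{q^{m/2}\mathcal A_m}{(q;q)_{(M-m)/2-1}(q;q)_{(M+m)/2}},
\end{align*}
and the summand changes sign under $m\mapsto-m-2$.

The step \eqref{step-2} followed by \eqref{step-1} multiplies $\mathcal A_m$ by $q^{m(m+2)/4}$, which preserves \eqref{reflection}. Apply this double step $r+1-j$ times, and then apply \eqref{step-1} alone $j-1$ times. Let $M\to\infty$ through even and through odd values, and add the two limits. This gives \eqref{eq-lattice}.
\end{proof}

For $(k,p)$ as in \eqref{pairs}, put $\psi(s)=\sin(\pi s/k)/\sin(\pi/k)$. This is an odd function on $\Z/2k\Z$ with values in $\{0,\pm1\}$.

\begin{lemma}\label{lem-seed}
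The sequences
\begin{align*}
\mathcal A_m=\psi(m+1)\,q^{\frac{(p-kr)m(m+2)}{4k}-\frac m2},\qquad
\mathcal B_M=\begin{cases}
1/(q;q)_{M/2},&k=2,\ M\text{ even},\\
0,&k=2,\ M\text{ odd},\\
q^{\delta M(M-2)/4}/(q;q)_M,&k=3,
\end{cases}
\end{align*}
form a pair satisfying \eqref{reflection}.
\end{lemma}

\begin{proof}
After the terms $\pm m$ are combined, \eqref{pair-defn} is found in Slater's list \cite{Slater}. For $k=2$ it is the Bailey pair B(1). For $k=3$ and $\delta=0$ its even and odd parts are A(1) and A(2). For $k=3$ and $\delta=1$ they are A(7) and $q^{-1/4}$ times A(6). The relation \eqref{reflection} holds because $\psi$ is odd and $m(m+2)$ is invariant under $m\mapsto-m-2$.
\end{proof}

\subsection{Modular forms of weight $1/2$ and cyclotomic units}
We use three known results. The first is the unbounded denominators theorem.

\begin{lemma}\label{lem-CDT}
(Cf.~\cite{CDT}.) A modular function for a subgroup of finite index in $\SL_2(\Z)$ which is holomorphic on the upper half-plane and has integral Fourier coefficients at $\infty$ is modular for a congruence subgroup.
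\end{lemma}

For $d\geq1$ and a function $c$ on $\Z/2d\Z$, put
\begin{align*}
\theta_{d,c}(\tau)=\sum_{n\in\Z}c(n)q^{n^2/4d},\qquad
\widehat c(l)=\sum_{n\bmod 2d}c(n)\cos\frac{\pi nl}d.
\end{align*}
Poisson summation gives
\begin{align}\label{Poisson}
\theta_{d,c}\Big(\frac{i\eps}{2\pi}\Big)=\sqrt{\frac{\pi}{d\eps}}\,\sum_{l\in\Z}\widehat c(l)\,e^{-\pi^2l^2/(d\eps)}\qquad(\eps>0).
\end{align}
Let $O_d=\{a\in\Z/2d\Z:a^2\equiv1\pmod{4d}\}$, and let $\chi$ be a character of $O_d$ with $\chi(-1)=1$. We denote by $\Theta_d^\chi$ the space of all $\theta_{d,c}$ such that
\begin{itemize}
\item $c(an)=\chi(a)c(n)$ for all $a\in O_d$, and
\item whenever $e>1$ and $e^2\mid d$, the function $c$ is orthogonal to every function on $\Z/2d\Z$ that is supported on the multiples of $e$ and has period $2d/e$.
\end{itemize}
The second condition is empty if $d$ is squarefree. We need the theorem of Serre and Stark in the form given by Skoruppa.

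\begin{lemma}\label{lem-SS}
(Cf.~\cite{SS} and \cite[S\"atze 1.8 and 5.2]{Skoruppa}.) The space of all holomorphic modular forms of weight $1/2$ on congruence subgroups is the direct sum of the spaces $\Theta_d^\chi$. These are irreducible and pairwise inequivalent representations of the metaplectic double cover of $\SL_2(\Z)$.
\end{lemma}

The \emph{order} of a nonzero $q$-series is its least exponent. Taking $c=\chi$ on $O_d$ and $c=0$ elsewhere, we see that
\begin{align}\label{min-order}
\Theta_d^\chi\ \text{contains a series of order}\ \frac1{4d}.
\end{align}

The third result is due to Kummer.

\begin{lemma}\label{lem-units}
(Cf.~\cite[Lemma 8.1 and Theorem 8.2]{Washington}.) Let $p\geq5$ be prime and put
\begin{align}\label{xi-defn}
\xi_j=\frac{\sin(\pi j/p)}{\sin(\pi/p)}.
\end{align}
Then $\xi_2,\dots,\xi_{(p-1)/2}$ are multiplicatively independent algebraic units.
\end{lemma}

\subsection{Radial behaviour of Nahm sums}
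Let $A$ be any positive definite symmetric rational matrix, and denote by $t_B(n)$ the summand of \eqref{Nahm-sum} with $C=0$. For $u\in[0,\infty)^r$ put
\begin{align*}
V(u)=\tfrac12u^{\mathsf T}Au-\sum_{i=1}^r\phi(u_i),\qquad \phi(x)=-\int_0^x\log(1-e^{-s})\,ds.
\end{align*}
The function $\phi$ is concave and bounded, and $\phi'(0+)=\infty$. Hence $V$ has a unique minimum point $u^*$, which lies in the interior. With $\Lambda=-V(u^*)$, there is $\lambda>0$ such that
\begin{align}\label{convex}
V(u)\geq-\Lambda+\lambda|u-u^*|^2.
\end{align}
The numbers $z_i=e^{-u_i^*}\in(0,1)$ satisfy Nahm's equations
\begin{align}\label{Nahm-eq}
1-z_i=\prod_{l=1}^rz_l^{A_{il}}\qquad(1\leq i\leq r).
\end{align}
We write $z^B=\prod_iz_i^{B_i}$. A set $S\subseteq\Z_{\geq0}^r$ is \emph{periodic} if it consists of the nonnegative points of a union of cosets of $D\Z^r$ for some $D\geq 1$. Its density $\rho(S)$ is rational.

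Complete asymptotic expansions of Nahm sums can be found in \cite{Zagier,VZ,GZ}. We need only the following estimates, but we need them at all roots of unity and for subsums, so we prove them here.

\begin{lemma}\label{lem-radial}
Let $B,B'\in\Q^r$ and let $\eps\to0^+$.
\begin{enumerate}
\item If $\tau=\frac ah+\frac{i\eps}{2\pi}$ with $h\geq1$ and $\gcd(a,h)=1$, then
\begin{align*}
\sum_n|t_B(n)|=\exp\Big(\frac{\Lambda+o(1)}{h^2\eps}\Big).
\end{align*}
\item If $\tau=\frac{i\eps}{2\pi}$ and $S$ is periodic, then
\begin{align*}
\sum_{n\in S}t_B(n)\Big/\sum_nt_{B'}(n)\longrightarrow\rho(S)\,z^{B-B'}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\zeta=e^{2\pi ia/h}$ and $\eps'=h^2\eps$. For an integer $\nu\geq0$, divide the factors $1-\zeta^se^{-s\eps}$ of $(q;q)_\nu$ into blocks $h(l-1)<s\leq hl$. In the $l$-th block replace $e^{-s\eps}$ by $e^{-hl\eps}$. The product over the block becomes $1-e^{-l\eps'}$. Only factors with $h\nmid s$ are changed, and for those the derivative of $\log|1-\zeta^se^{-x}|$ is $O(e^{-x})$ on $x\geq0$. The replacements and the last incomplete block therefore change $\log|(q;q)_\nu|$ by $O(1)$ in total. Since $\phi'$ is decreasing, we get
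\begin{align*}
-\log|(q;q)_\nu|=\sum_{l=1}^{\lfloor\nu/h\rfloor}\phi'(l\eps')+O(1)
=\frac{\phi(h\eps\nu)}{\eps'}+O\Big(\log\frac1\eps\Big)
\end{align*}
uniformly in $\nu$. Consequently, uniformly in $n$,
\begin{align}\label{term-size}
\log|t_B(n)|=-\frac{V(h\eps n)}{h^2\eps}-\eps\,n^{\mathsf T}B+O\Big(\log\frac1\eps\Big).
\end{align}
By \eqref{convex}, the sum over $n$ is at most $\eps^{-O(1)}e^{\Lambda/(h^2\eps)}$. The term nearest to $u^*/(h\eps)$ is at least $\eps^{O(1)}e^{\Lambda/(h^2\eps)}$. This proves (1).

(2) Now $h=1$ and all terms are positive. By \eqref{convex} and \eqref{term-size}, the region $|\eps n-u^*|\leq\eps^{1/4}$ carries a proportion $1-o(1)$ of $\sum t_B(n)$, and also of $\sum t_{B'}(n)$. In this region $q^{n_i}\to z_i$ uniformly, so $t_B(n)/t_{B'}(n)\to z^{B-B'}$. This proves (2) for $S=\Z_{\geq0}^r$.

Let $\mathbf e_i$ be the $i$-th unit vector. In the same region, \eqref{Nahm-eq} gives
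\begin{align*}
\frac{t_B(n+\mathbf e_i)}{t_B(n)}=\frac{q^{(An)_i+A_{ii}/2+B_i}}{1-q^{n_i+1}}\longrightarrow1
\end{align*}
uniformly. Thus the sums of $t_B(n)$ over two cosets of $D\Z^r$ that differ by $\mathbf e_i$ agree up to $o(\sum t_B(n))$. Each coset therefore has limiting proportion $D^{-r}$, and (2) follows.
\end{proof}

\section{Evaluation of the multisums}\label{sec-id}

From now on $A=A_{k,p}$, $N=kp$ and $f_j=f_{A,B_j,C_j}$. Let $\eta(\tau)=q^{1/24}(q;q)_\infty$. In this section $p$ need not be prime.

\begin{lemma}\label{lem-theta}
For $1\leq j\leq r+1$,
\begin{align}\label{eq-theta}
\eta(\tau)f_j(\tau)=\sum_{s\in\Z}\psi(s)\,q^{(ps-kj)^2/4N}.
\end{align}
In particular, $f_j$ is modular, and \eqref{thm2-id} holds when $k=3$.
\end{lemma}

\begin{proof}
We have $n_i=K_i-K_{i+1}$ for $i<r$ and $n_r=(k-1)K_r$. Hence $q^{-C_j}f_j$ is the left side of \eqref{eq-lattice} for the pair in Lemma \ref{lem-seed}. It follows that
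\begin{align}\label{eq-theta-2}
(q;q)_\infty\,q^{-C_j}f_j=\sum_{m\in\Z}\psi(m+1)\,q^{\frac{pm^2+2(p-kj)m}{4k}}.
\end{align}
Completing the square and putting $s=m+1$ gives \eqref{eq-theta}. The right side of \eqref{eq-theta} is of the form $\theta_{N,c}$, so $f_j$ is a quotient of two modular forms of weight $1/2$. For $k=3$, only $m=3l$ and $m=1-3l$ contribute to \eqref{eq-theta-2}, each with sign $(-1)^l$. Comparison with \eqref{quintuple} gives \eqref{thm2-id}.
\end{proof}

By \eqref{B-defn}, the differences $B_j-B_{j+1}$ represent the independent linear forms $K_1,\dots,K_r$. So every $B\in\Q^r$ can be written uniquely as
\begin{align}\label{barycentric}
B=e_1B_1+\cdots+e_{r+1}B_{r+1},\qquad e_j\in\Q,\quad e_1+\cdots+e_{r+1}=1.
\end{align}

\begin{lemma}\label{lem-leading}
We have $\Lambda=\pi^2\big(\frac16-\frac1N\big)$. If $B$ is given by \eqref{barycentric}, $S$ is periodic and $\tau=i\eps/2\pi$, then
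\begin{align}\label{eq-leading}
\lim_{\eps\to0^+}\frac1{f_1(\tau)}\sum_{n\in S}t_B(n)=\rho(S)\prod_{j=2}^{r+1}\xi_j^{e_j},
\end{align}
where $\xi_j$ is defined by \eqref{xi-defn}.
\end{lemma}

\begin{proof}
Write the right side of \eqref{eq-theta} as $\theta_{N,c}$, where $c(ps-kj)=\psi(s)$ and $c=0$ elsewhere. Then $\widehat c(0)=0$ and
\begin{align*}
\widehat c(1)=\sum_{s\bmod 2k}\psi(s)\cos\Big(\frac{\pi s}k-\frac{\pi j}p\Big)=\frac{k\sin(\pi j/p)}{\sin(\pi/k)}.
\end{align*}
By \eqref{Poisson},
\begin{align}\label{fj-asymptotic}
\eta f_j\sim2\sqrt{\frac\pi{N\eps}}\;\frac{k\sin(\pi j/p)}{\sin(\pi/k)}\;e^{-\pi^2/(N\eps)}.
\end{align}
Since $\eta\sim\sqrt{2\pi/\eps}\,e^{-\pi^2/(6\eps)}$, Lemma \ref{lem-radial}(1) gives the value of $\Lambda$. Lemma \ref{lem-radial}(2) and \eqref{fj-asymptotic} give $z^{B_j-B_1}=\xi_j$. Hence $z^{B-B_1}=\prod_{j\geq2}\xi_j^{e_j}$, and \eqref{eq-leading} follows from Lemma \ref{lem-radial}(2) with $B'=B_1$.
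\end{proof}

\section{Proofs of the main results}\label{sec-proof}

In this section $p$ is prime. Then $p\geq5$, the number $N=kp$ is squarefree, and $r+1\leq(p-1)/2$ in each of the three cases. We first show that a modular subsum has a theta series as its numerator.

\begin{lemma}\label{lem-numerator}
Let $S\subseteq\Z_{\geq0}^r$, and suppose that $g=q^C\sum_{n\in S}t_B(n)$ is modular. Then
\begin{align}\label{eq-numerator}
\eta g=\theta_{N,c}+\sum_{d<N}\theta_{d,c_d},
\end{align}
where $\widehat c(0)=0$ and $c_d(0)=\widehat{c_d}(0)=0$ for all $d<N$. As a function on $\Z/2N\Z=\Z/p\Z\times\Z/2k\Z$, $c$ is odd in each of the two variables.
\end{lemma}

\begin{proof}
Let $\gamma=\left(\begin{smallmatrix}a&b\\h&b'\end{smallmatrix}\right)\in\SL_2(\Z)$ with $h>0$. Then
\begin{align*}
\gamma\Big(-\frac{b'}h+iy\Big)=\frac ah+\frac{i}{h^2y}.
\end{align*}
Lemma \ref{lem-radial}(1) with $\eps=2\pi/(h^2y)$ shows that $|g|$ is at most $\exp\big((\Lambda+o(1))y/2\pi\big)$ at this point as $y\to\infty$. Therefore, by Lemma \ref{lem-leading}, the order of $g\circ\gamma$ is at least
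\begin{align}\label{order-bound}
-\frac{\Lambda}{4\pi^2}=\frac1{4N}-\frac1{24}.
\end{align}
The same bound holds for every $\gamma\in\SL_2(\Z)$. Indeed, we can make the lower left entry positive by multiplying $\gamma$ on the left by an element that fixes $g$ and, if necessary, by $-1$.

By Lemma \ref{lem-CDT} and \eqref{order-bound}, $\eta g$ is a holomorphic modular form of weight $1/2$ on a congruence subgroup. Let $W$ be the representation of the metaplectic group that it generates. Every nonzero element of $W$ has order at least $1/4N$. By Lemma \ref{lem-SS}, $W$ is the sum of some of the spaces $\Theta_d^\chi$, and by \eqref{min-order} only $d\leq N$ can occur. This gives \eqref{eq-numerator} with every summand in $W$. Neither a summand nor its transform under $\tau\mapsto-1/\tau$ has a constant term, which gives the stated vanishing.

The group $O_N$ consists of the four classes $(\pm1,\pm1)\in\Z/p\Z\times\Z/2k\Z$. It thus has two characters with $\chi(-1)=1$. For the trivial one, $\Theta_N^\chi$ contains the series $\sum_{n\in\Z}q^{Nn^2}$ of order $0$, because $N$ is squarefree. So only the other character can occur in $W$, and $c$ is odd in each variable.
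\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-1} and \ref{thm-2}]
The modularity of $f_1,\dots,f_{r+1}$ and the identity \eqref{thm2-id} are contained in Lemma \ref{lem-theta}.

Conversely, suppose that $f=f_{A,B,C}$ is modular, and write $B$ as in \eqref{barycentric}. The set
\begin{align*}
S=\big\{n\in\Z_{\geq0}^r:\tfrac12n^{\mathsf T}An+n^{\mathsf T}B\in\Z\big\}
\end{align*}
is periodic and contains $0$, so $\rho(S)$ is a positive rational number. If $D$ is a common denominator of the numbers $\frac12n^{\mathsf T}An+n^{\mathsf T}B$, then
\begin{align*}
g(\tau):=q^C\sum_{n\in S}t_B(n)=\frac1D\sum_{l=0}^{D-1}e^{-2\pi ilC}f(\tau+l).
\end{align*}
Hence $g$ is modular, and Lemma \ref{lem-numerator} applies to it.

We next examine the function $c$ in \eqref{eq-numerator}. An equality $n^2/4N=n'^2/4d$ with $n\neq0$ makes $Nd$ a square. Since $N$ is squarefree, this is impossible for $d<N$. So for $n\geq1$, the number $2c(n)$ is the coefficient of $q^{n^2/4N}$ in $\eta g$. This series has integral coefficients, and all its exponents lie in $C+\frac1{24}+\Z$. It follows that $c$ takes rational values and that $n^2$ is constant modulo $4N$ on the support of $c$. As $p$ is prime, there is an integer $n_0$ such that
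\begin{align}\label{support}
c(n)\neq0\quad\Longrightarrow\quad n\equiv\pm n_0\pmod p.
\end{align}

Choose integers $v,w$ with $2kv+pw=1$, so that $\pi n/N=2\pi vn/p+\pi wn/k$. Since $c$ is odd in each variable,
\begin{align*}
\widehat c(1)=-\sum_{n\bmod2N}c(n)\sin\frac{2\pi vn}p\,\sin\frac{\pi wn}k.
\end{align*}
The last factor is $0$ or $\pm\sin(\pi/k)$. By \eqref{support}, we conclude that
\begin{align}\label{single-sine}
\widehat c(1)\in\Q\,\sin\frac\pi k\,\sin\frac{\pi l}p\qquad\text{for some }1\leq l\leq\frac{p-1}2.
\end{align}

Let $\tau=i\eps/2\pi$ and $\eps\to0^+$. By \eqref{Poisson}, the terms with $d<N$ in \eqref{eq-numerator} are exponentially smaller than $e^{-\pi^2/(N\eps)}$. Thus
\begin{align*}
\eta g=2\sqrt{\frac\pi{N\eps}}\,\big(\widehat c(1)+o(1)\big)\,e^{-\pi^2/(N\eps)}.
\end{align*}
Divide this by \eqref{fj-asymptotic} with $j=1$. Since $\sin^2(\pi/k)$ is rational, \eqref{single-sine} shows that $g/f_1$ tends to a rational multiple of $\xi_l$. Comparing with \eqref{eq-leading}, we obtain
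\begin{align}\label{unit-eq}
\prod_{j=2}^{r+1}\xi_j^{e_j}=\kappa\,\xi_l
\end{align}
for some rational number $\kappa$, which is necessarily positive.

Raise \eqref{unit-eq} to a power that clears the denominators of the $e_j$. Then a power of $\kappa$ is an algebraic unit, so $\kappa=1$. Now apply Lemma \ref{lem-units}, recalling that $\xi_1=1$ and $r+1\leq(p-1)/2$. If $l=1$, then $e_2=\cdots=e_{r+1}=0$ and $e_1=1$. If $l\geq2$, then $l\leq r+1$, $e_l=1$, and all other $e_j$ vanish. In both cases $B=B_l$.

Finally, $q^{C-C_l}=f/f_l$ is invariant under a subgroup of finite index in $\SL_2(\Z)$. Its absolute value depends only on $\operatorname{Im}\tau$, and is strictly monotonic unless $C=C_l$. Hence $C=C_l$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-span}]
By Theorem \ref{thm-2}, the space $\mathcal V$ is spanned by the translates of $f_1,\dots,f_{r+1}$. The series $\theta_{N,c}$ and $\eta$ are modular with the theta multiplier on $\Gamma(12p)$ and $\Gamma(24)$, respectively. So \eqref{eq-theta} shows that $\Gamma(24p)$ fixes every element of $\mathcal V$.

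Suppose that a nonzero subspace $\mathcal U\subseteq\mathcal V$ is invariant under $\Gamma(L)$. Then
\begin{align*}
\Gamma(24L)/\Gamma(24Lp)\cong\SL_2(\mathbb F_p)
\end{align*}
acts on $\mathcal U$. Let $T$ be the image of the translation $\tau\mapsto\tau+24L$. The exponents of $f_j$ lie in $C_j+\frac14\Z$, so this translation multiplies $f_j$ and its translates by
\begin{align*}
e^{2\pi i\cdot24LC_j}=e^{2\pi i\cdot2L(p-3j)^2/p},
\end{align*}
which is a primitive $p$-th root of unity. Thus $T$ has at most $r+1$ distinct eigenvalues on $\mathcal U$, and all are primitive $p$-th roots of unity.

On the other hand, $T$ is conjugate in $\SL_2(\mathbb F_p)$ to $T^{a^2}$ for every $a$ prime to $p$. It therefore has at least $(p-1)/2$ distinct eigenvalues on $\mathcal U$. For $p\geq11$ we have $r+1\leq(p+2)/3<(p-1)/2$, a contradiction.
\end{proof}

\begin{remark}
The matrices in Corollary \ref{cor-span} satisfy the strongest of the conditions in Nahm's conjecture \cite[Chap.~II, \S3]{Zagier}: every solution of \eqref{Nahm-eq} gives a torsion element of the Bloch group. To see this, take a solution with nonzero complex coordinates, let $x_r$ be the square root of $z_r$ used in \eqref{Nahm-eq}, and put $x_i=z_i\cdots z_{r-1}x_r$. The equations become
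\begin{align*}
1-\frac{x_i}{x_{i+1}}=(x_1\cdots x_i)^2\quad(i<r),\qquad 1-x_r^2=x_1\cdots x_r\cdot x_r^{\delta}.
\end{align*}
Write $1/x_1=2\cos\vartheta$, and let $U_i=\sin((i+1)\vartheta)/\sin\vartheta$ be the Chebyshev polynomials in $\cos\vartheta$. The first $r-1$ equations give $x_i=U_{i-1}/U_i$, and the last one then reads $U_{2r}=U_{r-\delta}$. Hence $\vartheta\in\Q\pi$. The solution therefore lies in a totally real number field, and the Bloch group of such a field is torsion.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAB} A.K. Agarwal, G.E. Andrews and D.M. Bressoud, The Bailey lattice, J. Indian Math. Soc. 51 (1987), 57--73.

\bibitem{Andrews1974} G.E. Andrews, An analytic generalization of the Rogers--Ramanujan identities for odd moduli, Proc. Nat. Acad. Sci. USA 71 (1974), 4082--4085.

\bibitem{Andrews1984} G.E. Andrews, Multiple series Rogers--Ramanujan type identities, Pacific J. Math. 114 (1984), 267--283.

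\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, The unbounded denominators conjecture, J. Amer. Math. Soc. 38 (2025), 627--702.

\bibitem{CGZ} F. Calegari, S. Garoufalidis and D. Zagier, Bloch groups, algebraic $K$-theory, units, and Nahm's conjecture, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023), 383--426.

\bibitem{CRW} Z. Cao, H. Rosengren and L. Wang, On some double Nahm sums of Zagier, J. Combin. Theory Ser. A 202 (2024), 105819.

\bibitem{ES} W. Eholzer and N.-P. Skoruppa, Modular invariance and uniqueness of conformal characters, Comm. Math. Phys. 174 (1995), 117--136.

\bibitem{FJM} B. Feigin, M. Jimbo and T. Miwa, Vertex operator algebra arising from the minimal series $M(3,p)$ and monomial basis, in: MathPhys Odyssey 2001, Birkh\"auser, 2002, 179--204.

\bibitem{GZ} S. Garoufalidis and D. Zagier, Asymptotics of Nahm sums at roots of unity, Ramanujan J. 55 (2021), 219--238.

\bibitem{Gordon} B. Gordon, A combinatorial generalization of the Rogers--Ramanujan identities, Amer. J. Math. 83 (1961), 393--399.

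\bibitem{HB} C. Hakimoglu-Brown, A uniform degree bound for modular rank-two Nahm sums, arXiv:2610.02743.

\bibitem{JM} P. Jacob and P. Mathieu, A quasi-particle description of the $M(3,p)$ models, Nuclear Phys. B 733 (2006), 205--232.

\bibitem{KN} S. Keegan and W. Nahm, Nahm's conjecture and coset models: a systematic search for matching parameters, J. Phys. A 44 (2011), 505204.

\bibitem{Kiritsis} E.B. Kiritsis, Proof of the completeness of the classification of rational conformal theories with $c=1$, Phys. Lett. B 217 (1989), 427--430.

\bibitem{Nahm} W. Nahm, Conformal field theory and torsion elements of the Bloch group, in: Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007, 67--132.

\bibitem{Paule} P. Paule, On identities of the Rogers--Ramanujan type, J. Math. Anal. Appl. 107 (1985), 255--284.

\bibitem{Rogers} L.J. Rogers, Second memoir on the expansion of certain infinite products, Proc. London Math. Soc. 25 (1894), 318--343.

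\bibitem{SS} J.-P. Serre and H.M. Stark, Modular forms of weight $1/2$, in: Modular Functions of One Variable VI, Lecture Notes in Math. 627, Springer, 1977, 27--67.

\bibitem{Skoruppa} N.-P. Skoruppa, \"Uber den Zusammenhang zwischen Jacobiformen und Modulformen halbganzen Gewichts, Bonner Math. Schriften 159, 1985.

\bibitem{Slater} L.J. Slater, A new proof of Rogers's transformations of infinite series, Proc. London Math. Soc. (2) 53 (1951), 460--475.

\bibitem{SW} K. Sun and H. Wang, Dynkin diagrams, generalized Nahm sums and 2d CFTs, arXiv:2604.00847.

\bibitem{VZ} M. Vlasenko and S. Zwegers, Nahm's conjecture: asymptotic computations and counterexamples, Commun. Number Theory Phys. 5 (2011), 617--642.

\bibitem{Wang-rank2} L. Wang, Identities on Zagier's rank two examples for Nahm's problem, Res. Math. Sci. 11 (2024), 49.

\bibitem{Wang-rank3} L. Wang, Explicit forms and proofs of Zagier's rank three examples for Nahm's problem, Adv. Math. 450 (2024), 109743.

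\bibitem{Wang-TT} L. Wang, Proofs of four Takigiku--Tsuchioka conjectures on level $2$ principal characters of $A_{2\ell-1}^{(2)}$, arXiv:2610.18666.

\bibitem{WW} L. Wang and S. Wang, Modular Nahm sums for the inverse Cartan matrix of type $D_r$, arXiv:2607.08606.

\bibitem{Washington} L.C. Washington, Introduction to Cyclotomic Fields, 2nd ed., Grad. Texts in Math. 83, Springer, 1997.

\bibitem{Zagier} D. Zagier, The dilogarithm function, in: Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007, 3--65.

\end{thebibliography}

\end{document}
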